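# A short proof of the exactness of linear response for gapless chains and edge modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porta and Singh proved that linear response is asymptotically exact for free lattice fermions in a weak, slowly varying potential, both for gapless chains and for the edge modes of two-dimensional insulators. We give one elementary proof of both theorems. It works in real time with finite matrices, and rests on one weighted norm and the equation of motion of the chiral densities. It also gives explicit error bounds, valid at every temperature.

## 1. Introduction

Take free fermions on a lattice of length $L$, in equilibrium at inverse temperature $\beta$. Switch on the potential $e^{\eta t}\theta\phi(\theta x)$ for $t\le0$, and put $a=\theta/\eta$. The *response* is the change of the local density or current at time $0$, divided by $\theta$. Power counting makes every order in $\phi$ equally large when $a$ is fixed.

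**Known results.** Porta and Singh [PS, Theorems 3.1 and 5.3] proved that only the first order survives. Precisely, there are $a_0,\gamma>0$ such that, for small $\eta$, $a\le a_0|\log\eta|$ and large $\beta,L$, the response equals the linear expression (3) below, up to an error

$$
O(\eta^\gamma)+O\Big(\frac1{\beta\eta^3}\Big)\ \ \text{(chains)},\qquad
O(\ell\eta^\gamma)+O(e^{-c\ell})+O\Big(\frac{\ell}{\beta\eta^4}\Big)\ \ \text{(edges)}. \tag{1}
$$

Here $\ell$ is the width of the strip in which the edge response is measured.

Their proof passes to an auxiliary dynamics by Lieb–Robinson bounds, and then to imaginary time by the Wick rotation of [GLMP]. It splits the propagators into relativistic and regular parts, evaluates the bubble diagram, and fixes a constant by a Ward identity. Finally it proves a cancellation among the $n!$ loops of order $n$, and estimates low orders, high orders and remainders separately.

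Porta, Scola and Singh [PSS] extended this strategy to weakly interacting chains by renormalization group methods. Hu and Shapiro [HS] study a related first-order coefficient for free fermions, but not the nonlinear response in this limit. I know of no other proof of (1).

**What is new.** We prove both theorems of [PS], under their hypotheses and in their full range of parameters, with none of those tools. Apart from linear algebra, we use only summation by parts and Poisson summation. The proof also gives more:

- Any $\gamma<1$ is admissible for chains, and any $\gamma<1/2$ for edges.
- The bounds hold for all $\beta>0$ and are explicit in $L$. For a chain at fixed $a$, the error tends to zero once $\beta\gg|\log\eta|$, whereas (1) requires $\beta\gg\eta^{-3}$.
- Chains may have degenerate Fermi points (Remark 2).

We do not treat interactions.

**The idea.** Let $Q$ be the change of the one-particle density matrix from its equilibrium value $f(h)$. It obeys

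$$
i\dot Q=[h,Q]+e^{\eta t}[V,Q]+e^{\eta t}[V,f(h)].
$$

A norm estimate shows that $Q$ is concentrated near the Fermi points. Now take the density carried by one Fermi point, of velocity $v$. The first term transports it at velocity $v$. The second term contains all the nonlinearity, and it drops out because a potential commutes with a density. The third term is a telescoping sum.

This mechanism is classical. Linear equations for the densities of right and left movers go back to Tomonaga [T] and Mattis–Lieb [ML], and the telescoping sum is the level-counting form of the chiral anomaly [NN]. The exponential ansatz in Section 4 is in the style of Kohn–Luttinger [KL]. A factor $1/n!$ coming from the frequencies $\eta,2\eta,\dots,n\eta$ is also used in [PS]. Our contribution is the norm (10), which turns the mechanism into a short proof on the lattice.

## 2. Setting and theorem

The sites are $(x,y)\in(\mathbb Z/L\mathbb Z)\times Y$, with $L$ odd. For the **chain**, $d=1$ and $Y=\{0\}$. For the **cylinder** with Dirichlet boundary conditions, $d=2$ and $Y=\{1,\dots,L-2\}$. The one-particle space is $\ell^2(\mathbb Z/L\mathbb Z)\otimes\mathcal K$, where $\mathcal K=\ell^2(Y;\mathbb C^M)$.

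Momenta are summed over $\frac{2\pi}L\mathbb Z$ modulo $2\pi$, and momentum differences are represented in $(-\pi,\pi]$. An operator $A$ has Fourier blocks

$$
A_{kk'}=\frac1L\sum_{x,x'}e^{-ikx}A(x,x')e^{ik'x'},
$$

which act on $\mathcal K$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**The Hamiltonian.** Let $h$ be the one-particle Hamiltonian minus the chemical potential. It is invariant under translations in $x$, and its range and entries are bounded uniformly in $L$. Its Bloch Hamiltonian is $h_k=\sum_r e^{-ikr}h(r,0)$. We assume the following, with constants independent of $L$.

**(H1)** There are $N\ge1$ disjoint arcs $I_\omega=[k_\omega-\delta,k_\omega+\delta]$, with $0<\delta\le1$. On $I_\omega$ there is a smooth eigenpair $h_k\xi_\omega(k)=e_\omega(k)\xi_\omega(k)$ with

$$
\|\xi_\omega\|=1,\qquad \|\xi_\omega'\|\le C,\qquad e_\omega(k_\omega)=0,\qquad |e_\omega'|\ge c .
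$$

All other eigenvalues of all the $h_k$, counted with multiplicity, have modulus at least $c$.

**(H2)** On the cylinder, $|\xi_\omega(k;y)|\le Ce^{-c|y-y_\omega|}$, where $y_\omega\in\{0,L\}$. On the chain we put $y_\omega=0$.

These follow from Assumptions 2.1 and 5.1 of [PS] by shrinking the arcs. We read those assumptions as they are used there: the $e_\omega$ are all the branches near the Fermi level, their slopes are nonzero, and the constants are uniform in $L$.

Put $v_\omega=e'_\omega(k_\omega)$. Differentiating the eigenvalue equation gives $e_\omega'=\langle\xi_\omega,h_k'\xi_\omega\rangle$, so $|e_\omega'|+|e_\omega''|\le C$.

**The perturbation.** Fix a real $\phi\in C_c^\infty(\mathbb R\times[0,\infty))$, called $\mu_\infty$ in [PS], and put $\phi_0=\phi(\cdot,0)$. Let $V$ be multiplication by $\theta\sum_{n\in\mathbb Z}\phi(\theta(x+nL),\theta y)$.

**The observables.** The density ($\nu=0$) and the current ($\nu=1$) at column $x$, in the rows $y<\ell$, are the second quantizations of the operators $J_{\nu,x}$ given by

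$$
(J_{\nu,x})_{k'k}=\frac{e^{i(k-k')x}}L\,\hat J_\nu(k',k),\qquad
\hat J_0=\Theta,\qquad
\hat J_1(k',k)=\frac12\Big\{\Theta,\ i\,\frac{h_k-h_{k'}}{1-e^{-i(k-k')}}\Big\}.
$$

Here $\Theta=\mathbf 1_{y<\ell}$ with $\ell\ge1$. On the chain, $\ell=1$ and $\Theta=1$. The anticommutator assigns half of each bond to the row of each endpoint, as in [PS]. Its second argument is a trigonometric polynomial in $(k,k')$ that equals $h_k'$ when $k=k'$. So $\hat J_\nu$ is bounded and Lipschitz in operator norm, uniformly in $\ell$ and $L$. Its rank is at most $2M\ell$, so $\|\hat J_\nu\|_2\le C\sqrt\ell$.

**The response.** The Gibbs state has one-particle density matrix $f(h)$, where $f(E)=(1+e^{\beta E})^{-1}$. The many-body Hamiltonian is quadratic, so this matrix evolves by conjugation with the propagator $U(t,s)$ of $h+e^{\eta t}V$. The full response of [PS] is therefore

$$
\chi_\nu(x)=\frac1\theta\operatorname{tr}\big[J_{\nu,x}(\Gamma-f(h))\big],\qquad
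\Gamma=\lim_{T\to\infty}U(0,-T)f(h)U(0,-T)^*. \tag{2}
$$

With $\hat\phi_0(q)=\int e^{-iqX}\phi_0(X)\,dX$, the limiting expression is

$$
\chi^{\rm lim}_\nu(x)=-\sum_{\omega:\,y_\omega=0}\frac{v_\omega^\nu}{2\pi|v_\omega|}\,G_\omega(\theta x),\qquad
G_\omega(X)=\int_{\mathbb R}\hat\phi_0(q)\,e^{iqX}\frac{v_\omega q}{v_\omega q-i/a}\,\frac{dq}{2\pi}. \tag{3}
$$

From now on, $C$ and $c$ denote positive constants that depend only on $\phi$, $M$ and the constants in the assumptions on $h$.

**Theorem.** *Let $0<\eta\le\frac12$, $0<\theta=a\eta\le1$, $\beta>0$ and $L\ge C\max(\eta^{-1},\theta^{-1})$. Put*

$$
\varepsilon=\theta^{1/d}\,|\log\eta|\,\Big(1+\frac1{\beta\eta}\Big).
$$

*Then, for $\nu=0,1$ and $|x|\le L/2$,*

$$
|\chi_\nu(x)-\chi_\nu^{\rm lim}(x)|\le C\sqrt\ell\,e^{Ca}\varepsilon+Ce^{-c\eta L}+C(d-1)e^{-c\ell}.
$$

*The same bound holds if $\chi_\nu$ is replaced by its first-order term in $V$, that is, by Kubo's formula.*

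This contains (1). Given $0<\gamma<1/d$, choose $a_0>0$ with $Ca_0<1/d-\gamma$. For $a\le a_0|\log\eta|$ and small $\eta$,

$$
e^{Ca}\varepsilon\le\eta^\gamma\Big(1+\frac1{\beta\eta}\Big)\le\eta^\gamma+\frac1{\beta\eta},
$$

and $e^{-c\eta L}\le\eta$ for large $L$.

## 3. Elementary bounds

**The potential.** We have $V_{kk'}=V_{k-k'}$, where $V_p=V_{-p}^*$ is multiplication by

$$
V_p(y)=\frac\theta L\sum_{x\in\mathbb Z}e^{-ipx}\phi(\theta x,\theta y).
$$

Put $w_p=1+|p|/\theta$ and $m_p=L^{-1}w_p^{-4}$. Then

$$
|V_p(y)|\le Cm_p,\qquad |\partial_yV_p(y)|\le C\theta m_p,\qquad \sum_p w_p^2m_p\le C\theta. \tag{4}
$$

The first two bounds are immediate for $|p|\le\theta$, and follow from four summations by parts otherwise. The third is a comparison with an integral, using $\theta L\ge1$.

For $p=k-k'$ we have $[h,V]_{kk'}=(h_k-h_{k'})V_p+[h_{k'},V_p]$. Since $h$ has finite range, (4) gives

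$$
\|[h,V]_{kk'}\|\le C(|p|+\theta)m_p=C\theta w_pm_p. \tag{5}
$$

On the mode $\omega$, the potential acts almost as the scalar $\varphi^\omega_p=V_p(y_\omega)$. Indeed, by (4) and (H2),

$$
\|(V_p-\varphi_p^\omega)\xi_\omega(k)\|\le C\theta m_p. \tag{6}
$$

If $y_\omega=L$, then $\varphi^\omega_p=0$, because $\phi$ has compact support and $\theta L\ge C$.

**The Fermi points.** Let $\kappa_k$ be the distance from $k$ to the nearest $k_\omega$. By (H1), every eigenvalue $E$ of $h_k$ satisfies $|E|\ge c\kappa_k$. By the triangle inequality,

$$
|k-k'|+\kappa_k\ge\delta\quad\text{unless $k$ and $k'$ lie in the same arc.} \tag{7}
$$

Extend $\xi_\omega$ by zero outside $I_\omega$. By (H1) and (7), $\|\xi_\omega(k-q)-\xi_\omega(k)\|\le C(|q|+\kappa_k)$ for all $k$ and $q$. Together with (6), this gives

$$
\|V_q\,\xi_\omega(k-q)-\varphi_q^\omega\,\xi_\omega(k)\|\le Cw_qm_q(\theta+\kappa_k). \tag{8}
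$$

## 4. The state changes mainly near the Fermi points

Put $Q_0=f(h)$ and define $Q_n$ for $n\ge1$ by

$$
in\eta\,Q_n=[h,Q_n]+[V,Q_{n-1}]. \tag{9}
$$

In an eigenbasis of $h$, one obtains $Q_n$ by dividing the $(E,E')$ entry of $[V,Q_{n-1}]$ by $in\eta-(E-E')$. Hence $\|Q_n\|_2\le(2\|V\|/\eta)^n\|Q_0\|_2/n!$.

The series $\sum_{n\ge0}e^{n\eta t}Q_n$ therefore converges. By (9) it solves the von Neumann equation for $h+e^{\eta t}V$, and it tends to $f(h)$ as $t\to-\infty$. Since $U$ is unitary, the limit in (2) exists and

$$
\Gamma-f(h)=\sum_{n\ge1}Q_n .
$$

The term $Q_1$ gives Kubo's formula.

We measure operators in the norm

$$
\|A\|_*=\frac1L\sum_{k,k'}w_{k-k'}\,|A|_{kk'},\qquad
|A|_{kk'}=\theta\|A_{kk'}\|_2+\|h_kA_{kk'}\|_2+\|A_{kk'}h_{k'}\|_2. \tag{10}
$$

It penalizes distance from the Fermi points: since $|E|\ge c\kappa_k$,

$$
(\theta+\kappa_k+\kappa_{k'})\|A_{kk'}\|_2\le C|A|_{kk'}. \tag{11}
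$$

**Lemma 1.** $\displaystyle\sum_{n\ge1}\|Q_n\|_*\le Ce^{Ca}\theta\varepsilon$.

*Proof.* **Reduction to $n=1$.** We have $(VA)_{kk'}=\sum_qV_qA_{k-q,k'}$ and $h_kV_q=V_qh_{k-q}+[h,V]_{k,k-q}$. So (4) and (5) give

$$
|VA|_{kk'}\le C\sum_q w_qm_q\,|A|_{k-q,k'} .
$$

Since $w_{k-k'}\le w_q\,w_{k-q-k'}$, (4) yields $\|VA\|_*\le C\theta\|A\|_*$. Taking adjoints gives the same bound for $AV$.

Dividing entries by $in\eta-(E-E')$ multiplies each Hilbert–Schmidt norm in (10) by at most $1/(n\eta)$. Thus $\|Q_n\|_*\le(Ca/n)\|Q_{n-1}\|_*$, and it remains to prove $\|Q_1\|_*\le C\theta\varepsilon$.

**A scalar inequality.** For real $E,E'$, put $s=|E|+|E'|$ and $D=|E-E'|$. With $b=1+1/(\beta\eta)$, we claim that

$$
(\theta+s)\,\frac{|f(E)-f(E')|}{|i\eta-(E-E')|}\le Cb\,\frac{\theta+D}{\eta+s}. \tag{12}
$$

If $D\ge s/2$, this follows from $0\le f\le1$. If $D<s/2$, then $E$ and $E'$ have the same sign and modulus at least $s/4$. So $|f(E)-f(E')|\le\min(1,\beta D)\,e^{-\beta s/4}$, and the left side of (12) is at most

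$$
\frac{(\theta+\beta sD)\,e^{-\beta s/4}}{\eta}\le\frac{C(\theta+D)}{\eta(1+\beta s)} .
$$

Since $\eta+s\le b\,\eta(1+\beta s)$, (12) follows.

**The term $n=1$.** Fix $k,k'$ and put $p=k-k'$. In eigenbases of $h_k$ and $h_{k'}$, the entries of $(Q_1)_{kk'}$ are those of $V_p$ multiplied by $(f(E')-f(E))/(i\eta-(E-E'))$. The entries of $[h,V]_{kk'}$ are those of $V_p$ multiplied by $E-E'$. Since $s\ge c\kappa_k$, (12) gives

$$
|Q_1|_{kk'}\le\frac{Cb}{\eta+\kappa_k}\Big(\theta\|V_p\|_2+\|[h,V]_{kk'}\|_2\Big).
$$

Both matrices on the right have rank at most $C$ on the chain. On the cylinder they have rank at most $C/\theta$, because $\phi$ has compact support. By (4) and (5), the bracket is therefore at most $C\theta^{1/d}w_pm_p$. Using $\eta L\ge1$ to compare the sum over $k$ with an integral, we get

$$
\|Q_1\|_*\le Cb\,\theta^{1/d}\Big(\frac1L\sum_k\frac1{\eta+\kappa_k}\Big)\sum_pw_p^2m_p\le Cb\,\theta^{1/d}|\log\eta|\,\theta=C\theta\varepsilon.\qquad\blacksquare
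$$

## 5. Chiral densities

For an operator $A$, define the Fourier coefficients of its density at the Fermi point $\omega$ by

$$
\rho_\omega(A;p)=\frac1L\sum_{k-k'=p}\langle\xi_\omega(k),A_{kk'}\,\xi_\omega(k')\rangle .
$$

Fix $\nu$ and put $j_\omega=\langle\xi_\omega(k_\omega),\hat J_\nu(k_\omega,k_\omega)\xi_\omega(k_\omega)\rangle$. We drop the index $\omega$ when it is fixed.

**Lemma 2.** *For every operator $A$:*

(a) $\displaystyle\sum_p\big|\rho_\omega([h,A];p)-v_\omega p\,\rho_\omega(A;p)\big|\le C\theta\|A\|_*$.

(b) $\displaystyle\sum_p\big|\rho_\omega([V,A];p)\big|\le C\theta\|A\|_*$.

(c) $\displaystyle\Big|\operatorname{tr}(J_{\nu,x}A)-\sum_\omega j_\omega\sum_pe^{ipx}\rho_\omega(A;p)\Big|\le C\sqrt\ell\,\|A\|_*$.

*Proof.* (a) The commutator with $h$ multiplies the $(k,k')$ term of $\rho$ by $e(k)-e(k')$. For $k,k'\in I$ and $p=k-k'$, the bound on $e''$ gives

$$
|e(k)-e(k')-vp|\le C|p|(\kappa_k+\kappa_{k'})\le C\theta w_p(\kappa_k+\kappa_{k'}).
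$$

Now apply (11).

(b) Expand both products and label each term by the block of $A$ that it contains:

$$
\rho([V,A];p)=\frac1L\sum_{k-k'+q=p}\Big(\langle V_{-q}\,\xi(k+q),A_{kk'}\,\xi(k')\rangle-\langle\xi(k),A_{kk'}V_q\,\xi(k'-q)\rangle\Big).
$$

By (8) and (11), each of the two inner products equals

$$
\varphi_q\,\langle\xi(k),A_{kk'}\xi(k')\rangle+O\big(w_qm_q|A|_{kk'}\big).
$$

The main terms cancel. Sum the errors over $k,k',q$ and use (4).

(c) Since $\operatorname{tr}(J_{\nu,x}A)=L^{-1}\sum_{k,k'}e^{i(k-k')x}\operatorname{tr}(\hat J_\nu(k',k)A_{kk'})$, it suffices to show that

$$
\Big|\operatorname{tr}\big(\hat J_\nu(k',k)A_{kk'}\big)-\sum_\omega j_\omega\langle\xi_\omega(k),A_{kk'}\xi_\omega(k')\rangle\Big|\le C\sqrt\ell\,w_{k-k'}|A|_{kk'} .
$$

Suppose first that $k$ and $k'$ do not lie in the same arc. Then the sum over $\omega$ vanishes, and $\|A_{kk'}\|_2\le Cw_{k-k'}|A|_{kk'}$ by (7) and (11). This suffices, since $\|\hat J_\nu\|_2\le C\sqrt\ell$.

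Now let $k,k'\in I_\omega$, and let $\Pi_k$ be the projection onto $\xi_\omega(k)$. By (H1), $|h_k|\ge c(1-\Pi_k)$, so

$$
\|A_{kk'}-\Pi_kA_{kk'}\Pi_{k'}\|_2\le C|A|_{kk'} .
$$

We may therefore replace $A_{kk'}$ by $\Pi_kA_{kk'}\Pi_{k'}$ in the trace, which becomes

$$
\langle\xi_\omega(k'),\hat J_\nu(k',k)\xi_\omega(k)\rangle\,\langle\xi_\omega(k),A_{kk'}\xi_\omega(k')\rangle .
$$

The first factor is $j_\omega+O(\kappa_k+\kappa_{k'})$, and (11) finishes the proof. $\blacksquare$

Part (b) replaces the loop cancellation of [PS]. It is of no use for $A=f(h)$, whose norm is not small, so we compute that case directly.

**Lemma 3.** $\displaystyle\sum_p\Big|\rho_\omega([V,f(h)];p)-\frac{\operatorname{sgn}v_\omega}{2\pi}\,p\,\varphi^\omega_p\Big|\le C\theta^2(\theta+\beta^{-1})$.

*Proof.* Put $F=f\circ e$, a monotone function from $I$ to $[0,1]$. With all sums restricted to $k,k'\in I$,

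$$
\rho([V,f(h)];p)=\frac1L\sum_{k-k'=p}\langle\xi(k),V_p\,\xi(k')\rangle\big(F(k')-F(k)\big).
$$

By (6) and (H1), the inner product is $\varphi_p+O(\theta w_pm_p)$. For fixed $p$, the differences $F(k')-F(k)$ all have the same sign. Hence

$$
\rho([V,f(h)];p)=\big(\varphi_p+O(\theta w_pm_p)\big)\,\sigma(p),\qquad
\sigma(p)=\frac1L\sum_{k-k'=p}\big(F(k')-F(k)\big).
$$

The function $\sigma$ is odd, so let $p=2\pi r/L>0$. Unless it is empty, the sum telescopes: $L\sigma(p)$ is the sum of $F$ over the first $r$ momenta in $I$, minus its sum over the last $r$. In particular $|\sigma(p)|\le|p|/2\pi$.

If $p\le\delta/2$, these $2r$ momenta are at distance at least $\delta/2$ from $k_\omega$. Up to an error $e^{-c\beta}\le C/\beta$, the function $F$ then equals $\mathbf 1_{v>0}$ on the first $r$ and $\mathbf 1_{v<0}$ on the last $r$. If $p>\delta/2$, then $|p|\le Cp^2$. In all cases,

$$
\Big|\sigma(p)-\frac{\operatorname{sgn}v}{2\pi}\,p\Big|\le C|p|\big(|p|+\beta^{-1}\big).
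$$

Since $|p|\le\theta w_p$, the $p$-th term in the statement is at most $C\theta(\theta+\beta^{-1})w_p^2m_p$. Now sum, using (4). $\blacksquare$

## 6. Proof of the theorem

Apply $\rho_\omega$ to the recursion (9). Use Lemma 2(a) for $[h,Q_n]$. For $[V,Q_{n-1}]$, use Lemma 3 if $n=1$ and Lemma 2(b) if $n\ge2$. This gives

$$
(in\eta-v_\omega p)\,\rho_\omega(Q_n;p)=\delta_{n1}\,\frac{\operatorname{sgn}v_\omega}{2\pi}\,p\,\varphi_p^\omega+R_n^\omega(p),
$$

where, by Lemma 1,

$$
\frac1\eta\sum_{n\ge1}\sum_p|R^\omega_n(p)|\le Ca\sum_{n\ge1}\|Q_n\|_*+C\theta^2\Big(a+\frac1{\beta\eta}\Big)\le Ce^{Ca}\theta\varepsilon .
$$

Divide by $in\eta-v_\omega p$, whose modulus is at least $\eta$. Insert the result into Lemma 2(c) with $A=Q_n$, sum over $n$, and use Lemma 1 again. With $K_\omega(q)=v_\omega q/(v_\omega q-i/a)$, we obtain

$$
\chi_\nu(x)=-\sum_\omega\frac{j_\omega}{2\pi|v_\omega|}\,S_\omega+O\big(\sqrt\ell\,e^{Ca}\varepsilon\big),\qquad
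S_\omega=\frac1\theta\sum_pe^{ipx}\varphi_p^\omega K_\omega(p/\theta). \tag{13}
$$

Keeping only $n=1$ proves (13) for Kubo's formula as well.

It remains to identify the main term. If $y_\omega=L$, then $S_\omega=0$. So let $y_\omega=0$.

On the chain, $j_\omega=v_\omega^\nu$, because $\|\xi_\omega\|=1$ and $\langle\xi_\omega,h'_k\xi_\omega\rangle=e_\omega'$. On the cylinder, the same identities and (H2) give

$$
|j_\omega-v_\omega^\nu|\le C\|(1-\Theta)\xi_\omega(k_\omega)\|\le Ce^{-c\ell}. \tag{14}
$$

By Poisson summation, $\varphi^\omega_p=L^{-1}\sum_{n\in\mathbb Z}\hat\phi_0((p+2\pi n)/\theta)$. Since $|K_\omega|\le1$ and $|\hat\phi_0(q)|\le Cq^{-2}$, the arguments $|q|\ge\pi/\theta$ contribute $O(\theta)$, both to $S_\omega$ and to the first sum below. A second Poisson summation then gives

$$
S_\omega=\frac1{\theta L}\sum_{q\in\frac{2\pi}{\theta L}\mathbb Z}e^{iq\theta x}\hat\phi_0(q)K_\omega(q)+O(\theta)
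=\sum_{n\in\mathbb Z}G_\omega\big(\theta(x+nL)\big)+O(\theta).
$$

Finally, $K_\omega(q)=1-(1+iav_\omega q)^{-1}$, so

$$
G_\omega(X)=\phi_0(X)-\int_0^\infty e^{-s}\phi_0(X-av_\omega s)\,ds. \tag{15}
$$

Hence $|G_\omega|\le C$. Since $\phi_0$ has compact support, also $|G_\omega(X)|\le Ce^{-c|X|/a}$ for $|X|\ge C$. For $n\ne0$ we have $|x+nL|\ge|n|L/2$, and therefore

$$
S_\omega=G_\omega(\theta x)+O(\theta)+O(e^{-c\eta L}).
$$

Insert this and (14) into (13), and note that $\theta\le C\varepsilon$. This proves the theorem. $\blacksquare$

**Remark 1 (the limiting regimes).** Formula (15) gives $|G_\omega|\le Ca$ and $|G_\omega-\phi_0|\le C/a$. So the limiting response vanishes as $a\to0$. As $a\to\infty$ and $\theta x\to0$, the limiting current response tends to $-\frac{\phi_0(0)}{2\pi}\sum_{y_\omega=0}\operatorname{sgn}v_\omega$. This is the quantized edge conductance of [PS, Corollary 5.4].

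**Remark 2 (degenerate Fermi points).** On the chain, the theorem remains true if some arcs in (H1) coincide, provided the $\xi_\omega(k)$ on a common arc are orthonormal. Such an extension was anticipated in [PS, Remark 2.2].

Only the proof of Lemma 2(c) changes. There $\Pi_k$ now projects onto the span of these vectors, and we need the cross coefficients $\langle\xi_{\omega'},\hat J_\nu\xi_\omega\rangle$, $\omega'\ne\omega$, to vanish at the common Fermi point. For $\nu=0$ this is orthogonality. For $\nu=1$ it follows from the identities $h_k'\xi_\omega=v_\omega\xi_\omega-h_k\xi_\omega'$ and $h_k\xi_{\omega'}=0$, both valid at $k=k_\omega$.
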